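\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}{Assumptions}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\bF}{\bar F}
\newcommand{\bM}{\bar M}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\brw}{\textsc{brw}}

\title{Maximum displacement of critical centered branching random walks:\\ necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a critical centered branching random walk with a general reproduction scheme, whose mean measure is attracted to the Gaussian law. Nothing else is assumed on the offspring distribution or on the largest displacement in a family. We show that the tail of the maximum is always asymptotically bounded below by the solution of an explicit differential equation, and that the two agree as soon as one of them has dominated variation. For finite variances, this gives one formula for all the regularly varying tails that can occur, and shows that Lehéricy's condition for the tail $6\eta^2/(\sigma^2r^2)$ is necessary and sufficient. For independent displacements, we obtain a necessary and sufficient condition for diffusive behavior that holds for every critical offspring distribution. Counterexamples show that the remaining restrictions cannot be dropped.
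\end{abstract}

\tableofcontents

\section{Introduction}

In a \emph{branching random walk} (\brw), each individual is replaced in the next generation by a random family, placed at random around it. The \brw{} is \emph{critical} if the mean size of a family is $1$, and \emph{centered} if the displacements in a family have zero sum on average. A critical population dies out, so there is a largest position ever occupied. We are interested in the probability $u(r)$ that it exceeds $r$, as $r\to\infty$.

For branching Brownian motion, $u$ solves a second order differential equation, from which Sawyer and Fleischman \cite{SF} deduced that it decays like $r^{-2}$. Lalley and Shao \cite{LS} proved that $u(r)\sim 6\eta^2/(\sigma^2r^2)$ for a \brw{} with offspring variance $\sigma^2$ and step variance $\eta^2$, assuming three moments on the offspring and $4+\varepsilon$ moments on the steps. Lehéricy \cite{Le} extended this to arbitrary dependence within a family. His hypotheses are that $\sigma$ and $\eta$ are finite and that the largest displacement $\Lambda$ in a family satisfies $\P(\Lambda>r)=o(r^{-4})$.

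Offspring distributions of infinite variance have been studied when they are attracted to a stable law of index $\alpha\in(1,2]$ and the steps are independent of the genealogy. See \cite{HJRS} for branching Lévy processes, and \cite{HZ} for the \brw{} in $\R^d$; the latter also reports on a one-dimensional result of Zhang. The most general statement in dimension one that we know of is due to Aurillard and Mourichoux \cite{AM}. It covers these domains of attraction entirely, for i.i.d.\ integer steps satisfying a two-sided tail condition, and relies on a scaling limit of Marzouk \cite{Mar}.

When i.i.d.\ steps have a sufficiently heavy, regularly varying tail, Maillard \cite{Mai} showed that the maximum is produced by one large jump. See also \cite{Pr} for branching Lévy processes. At the threshold between the two regimes, \brw s conditioned on their size converge to snakes with ``hairs'' \cite{JM,Mar,ADGM}.

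This article removes the assumptions of \cite{Le} on the offspring variance and on the tail of $\Lambda$. It also weakens the finiteness of $\eta$ to the hypothesis of the central limit theorem. Theorem \ref{th:main} compares $u$ with the solution of a differential equation that accounts for diffusion and large jumps together. Theorem \ref{th:rv} and Corollary \ref{cor:var} determine when $u$ is regularly varying, and give its asymptotic in the diffusive, threshold and large-jump regimes. Theorem \ref{th:diff} characterizes the diffusive regime. It applies to offspring distributions with no regularity at all, including some for which $u$ decays faster than any power. We use neither the Feynman--Kac representation of \cite{LS,Le} nor a scaling limit. Our tool is the maximum principle, in the spirit of the theory of monotone approximation schemes \cite{BS}.

Section \ref{sec:results} states the results and discusses their optimality. Theorems \ref{th:main}, \ref{th:rv} and \ref{th:diff} are proved in Sections \ref{sec:main}, \ref{sec:rv} and \ref{sec:diff}, and Section \ref{sec:counter} contains the counterexamples. The differential equation is studied in the Appendix.

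\section{Main results}\label{sec:results}

\subsection{Preliminaries}

\paragraph{Decorated branching random walk.}
We use the setting of \cite{Le}. A \emph{reproduction scheme} consists of a finite point process $\chi=\sum_{i=1}^N\delta_{X_i}$ on $\R$ and a finite random variable $\Lambda\geq\max(0,X_1,\dots,X_N)$, with any joint law. The ancestor sits at $0$, and every individual carries an independent copy of $(\chi,\Lambda)$. An individual at $x$ has children at the points $x+X_i$ and has \emph{decoration} $x+\Lambda$. Let $\Lambda^*$ be the supremum of all decorations. When $\Lambda=\max(0,X_1,\dots,X_N)$, this is the maximum displacement. Let $M=\E[\chi(\cdot)]$ be the mean measure, and set
\[ u(r)=\P(\Lambda^*>r),\qquad \bF(r)=\P(\Lambda>r),\qquad \bM(r)=M((r,\infty)). \]
We call the scheme \emph{classical} if $\Lambda=\max(0,X_1,\dots,X_N)$ and the $X_i$ are either i.i.d.\ or all equal, independently of $N$. In that case $\P(N\geq1)\bM(r)\leq\bF(r)\leq\bM(r)$ for $r\geq 0$.

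\paragraph{Comparing tails.}
Let $f,g$ be positive and non-increasing. We write $f\preceq g$ if, for every $b>1$, we have $f(br)\leq b\,g(r)$ for all large $r$. We write $f\approx g$ if $f\preceq g$ and $g\preceq f$; this means that $f(r)=(1+o(1))\,g((1+o(1))r)$. If one of the two functions is regularly varying, it is the same as $f\sim g$. The function $f$ has \emph{dominated variation}, written $f\in\DD$, if $f(r/2)=O(f(r))$. This property is preserved by $\approx$. Finally, $f\asymp g$ means that $f/g$ is bounded away from $0$ and $\infty$. We refer to \cite{BGT} for regular variation.

\subsection{Statement of the theorems}

The following assumptions are in force throughout.

\begin{assumptions}\label{assum}
\begin{enumerate}
\item $\E[N]=1$ and $\P(N=1)<1$;
\item $\int x\dd M(x)=0$ and $M(\{0\})<1$;
\item $V(x):=\int_{[-x,x]}y^2\dd M(y)$ is slowly varying as $x\to\infty$.
\end{enumerate}
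\end{assumptions}

Point 3 says that $M$ is attracted to the Gaussian law. It holds if $V(\infty)<\infty$. For $s\in(0,1]$ define
\[ \Phi(s)=\E[(1-s)^N]-1+s,\qquad \phi(s)=\frac{\Phi(s)}{s},\qquad G(r,s)=\E\left[(1-s)^N\ind{\Lambda>r}\right]. \]
In the main case $V(\infty)<\infty$, let $\eta(s)$ be the constant $\eta=\sqrt{V(\infty)}$. Otherwise, for small $s$ let $\eta(s)$ be the positive solution of $\eta^2=\int\min(y^2,\eta^2/\phi(s))\dd M(y)$, and extend it continuously by a constant to $(0,1]$. Let $w:[0,\infty)\to[0,1]$ be any solution of
\begin{equation}\label{eq:ode}
\tfrac12\eta(w)^2\,w''(r)=\Phi(w(r))-G(r,w(r)),\qquad w(0)=1.
\end{equation}
Here $w'$ is absolutely continuous and the equation holds almost everywhere. We show in the Appendix that a solution exists, and that it is unique when $\eta$ is constant. If the term $G$ is removed, a solution is the function $v$ defined by
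\begin{equation}\label{eq:v}
r=\frac12\int_{v(r)}^1\left(\int_0^t\frac{\Phi(s)}{\eta(s)^2}\dd s\right)^{-1/2}\dd t .
\end{equation}
If $\eta$ and $\sigma^2=\mathrm{Var}(N)$ are finite, then $\Phi(s)\sim\sigma^2s^2/2$ and $v(r)\sim6\eta^2/(\sigma^2r^2)$.

\begin{theorem}\label{th:main}
We always have $w\preceq u$. Moreover, the three conditions
\[ u\in\DD,\qquad w\in\DD,\qquad H:=\Phi(v)+\bF\in\DD \]
are equivalent, and when they hold, $u\approx w$.
\end{theorem}

For finite variances, the third condition reads $r^{-4}+\P(\Lambda>r)\in\DD$. Under regular variation, the differential equation reduces to an algebraic one.

\begin{theorem}\label{th:rv}
Suppose that $\Phi$ is regularly varying at $0$ with index $\alpha\in(1,2]$. For large $r$, let $q(r)$ be the unique root $s\in(0,1]$ of
\[ \Phi(s)-\phi(v(r))\,s=G(r,s). \]
Then $u$ is regularly varying if and only if $q$ is, and in that case $u\sim q$.
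\end{theorem}

\begin{corollary}\label{cor:var}
Suppose that $\sigma$ and $\eta$ are finite. Then $u$ is regularly varying if and only if $r^{-4}+\P(\Lambda>r)$ is, and in that case
\begin{equation}\label{eq:formula}
\P(\Lambda^*>r)\sim\frac{3\eta^2+\sqrt{9\eta^4+2\sigma^2r^4\,\P(\Lambda>r)}}{\sigma^2r^2}.
\end{equation}
In particular, $r^2u(r)$ has a finite limit if and only if $r^4\P(\Lambda>r)$ has one, and $u(r)\sim6\eta^2/(\sigma^2r^2)$ if and only if $\P(\Lambda>r)=o(r^{-4})$.
\end{corollary}

The last ``if'' is the main theorem of \cite{Le}. The need for a condition of this kind is discussed in \cite{LS,Le}.

Theorem \ref{th:rv} is just as explicit for a classical scheme with any $\alpha\in(1,2]$. There the law of $N$ given $\{\Lambda>r\}$ is tight, so $G(r,q(r))=(1+o(1))\bF(r)$. Hence, if $\bF/\Phi(v)\to c\in[0,\infty)$, then $u\sim Av$, where $A\geq1$ solves $A^\alpha-A=c$. If $\bF/\Phi(v)\to\infty$ and $\bF$ is regularly varying, then $u\sim\Phi^{-1}(\bF)$. The case $c=0$ contains the tail estimate of \cite{AM}. The case $\bF/\Phi(v)\to\infty$ is the regime of \cite{Mai}.

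We now return to an arbitrary offspring distribution and ask when large jumps are negligible. Consider the conditions
\begin{align}
\bF(br)&=o\big(\Phi(v(r))\big)\quad\text{for every }b>1, \tag{L}\label{L}\\
\bM(br)&=o\big(\Phi(v(r))\big)\quad\text{for every }b>1. \tag{M}\label{M}
\end{align}

\begin{theorem}\label{th:diff}
\begin{enumerate}
\item If $u\approx v$, then \eqref{L} holds.
\item If \eqref{L} and \eqref{M} hold, then $u\approx v$. In particular, for a classical scheme with any critical offspring distribution, $u\approx v$ if and only if \eqref{L} holds.
\item If $v\in\DD$, then for every scheme, $u\sim v$ if and only if $\bF(r)=o(\Phi(v(r)))$.
\end{enumerate}
\end{theorem}

We have $v\in\DD$ in the setting of Theorem \ref{th:rv}. For an example outside $\DD$, take a classical scheme with $\eta<\infty$, $\P(N>k)\sim a/(k\ln^2k)$, and $\bM(r)=O(e^{-r^\beta})$ for some $\beta>2/3$. Then $\phi(s)\sim a/\ln(1/s)$, and \eqref{eq:v} with point 2 gives
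\[ -\ln u(r)\sim\left(\frac{9a\,r^2}{2\eta^2}\right)^{1/3}. \]

\subsection{On the optimality of the hypotheses}

One might hope that $u\approx w$ always holds, or at least that \eqref{L} always implies $u\approx v$. Both statements are false.

\begin{proposition}\label{prop:counter}
\begin{enumerate}
\item There is a classical scheme with $N\in\{0,2\}$ and $\eta<\infty$ for which $u\not\approx w$.
\item Fix $\eta\in(0,\infty)$ and \emph{any} critical offspring distribution for which $v\notin\DD$. There is a scheme with this offspring distribution and this $\eta$, and with $\Lambda=\max(0,X_1,\dots,X_N)$, which satisfies \eqref{L} but not $u\approx v$.
\end{enumerate}
\end{proposition}

Thus, for finite $\eta$, the offspring distributions for which \eqref{L} is sufficient under arbitrary dependence are exactly those with $v\in\DD$. For the others, no criterion involving only $\eta$ and the law of $(N,\Lambda)$ can exist. Indeed, adding $\eta$ to $\Lambda$ in point 2 only shifts $\Lambda^*$. If we then replace all the $X_i$ by $\pm\eta$, with a common fair sign, we obtain $u\approx v$ by Theorem \ref{th:diff}.

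Two cases are not settled here. When $H\notin\DD$ and point 2 of Theorem \ref{th:diff} does not apply, we only obtain a lower bound on $u$. We also do not treat mean measures outside the Gaussian domain of attraction, for which see \cite{Mai,Pr}.

\section{Proof of the tail estimate}\label{sec:main}

The branching property gives
\begin{equation}\label{eq:fixed}
u(r)=\E\Big[1-\ind{\Lambda\leq r}\prod_{i=1}^N\big(1-u(r-X_i)\big)\Big],
\end{equation}
and the right-hand side is monotone in $u$. We show that, if large steps are ignored, the function $b^{-2}w(b\,\cdot)$ is a strict supersolution of \eqref{eq:fixed} for $b<1$ and a strict subsolution for $b>1$. We then examine a point where $u$ is almost furthest on the wrong side of this function. Large steps can only help the lower bound. For the upper bound they have to be estimated, and this is the only place where dominated variation is used.

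The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Preliminary estimates}

Since $\E[N]=1$,
\begin{equation}\label{eq:phi}
\phi(s)=\sum_{k\geq0}\P(N>k)\big(1-(1-s)^k\big).
\end{equation}
So $\phi$ is concave and strictly increasing, with $\phi(0+)=0$. For $1\leq A\leq1/s$, it follows that
\begin{equation}\label{eq:Phi}
A\Phi(s)\leq\Phi(As)\leq A^2\Phi(s),\qquad \Phi'(s)=\E\left[N\big(1-(1-s)^{N-1}\big)\right]\leq2\phi(s).
\end{equation}
The function $G$ is non-increasing in both variables, and $G(r,s)\leq\bF(r)$. The variable $(1-s)^N-1+Ns$ is non-negative, has mean $\Phi(s)$, and is at least $t-1$ when $N\geq t/s$. Hence, for $t>1$ and $s\leq1/2$,
\begin{equation}\label{eq:G}
\P(N\geq t/s)\leq\frac{\Phi(s)}{t-1},\qquad G(r,s)\geq4^{-t}\Big(\bF(r)-\frac{\Phi(s)}{t-1}\Big).
\end{equation}

The slow variation of $V$ implies \cite[Section VIII.9]{Fe} that
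\begin{equation}\label{eq:feller}
x^2M(\{|y|>x\})\leq x\int_{|y|>x}|y|\dd M(y)=o(V(x)).
\end{equation}
Define the length scale
\[ \ell(s)=\eta(s)/\sqrt{\phi(s)}. \]
It plays the role of the scale $s^{-1/2}$ in \cite{LS,Le}. When $V(\infty)=\infty$ and $s$ is small, it is the solution of $\int\min(y^2/\ell^2,1)\dd M(y)=\phi(s)$, and this integral is equivalent to $V(\ell)/\ell^2$. In all cases, $\eta$ is non-increasing, $\ell$ is decreasing, and $\ell(s)$ is a regularly varying function of $\phi(s)$ with index $-1/2$. Thus, as $s\to0$, uniformly for $A$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{eq:ell}
\ell(As)\asymp\ell(s),\qquad \eta(As)^2\sim\eta(s)^2\sim V(\ell(s)).
\end{equation}

Let $\psi(s)=\Phi(s)/\eta(s)^2=s/\ell(s)^2$ and $h=-\ln v$. By \eqref{eq:v}, $h'=\lambda(v)$, where
\begin{equation}\label{eq:lambda}
\lambda(s)^2=\frac4{s^2}\int_0^s\psi=4\int_0^1\frac{\tau\dd\tau}{\ell(\tau s)^2}\asymp\frac1{\ell(s)^2}.
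\end{equation}
Since $\lambda$ is increasing, $h$ is concave, and $h(0)=0$. It takes $v$ a distance at least $c\ell(s)$ to decrease from $2s$ to $s$, so for large $r$
\begin{equation}\label{eq:ellr}
\ell(v(r))\leq Cr .
\end{equation}

The next lemma is proved in the Appendix. It holds for any finite $\Lambda\geq0$ defined jointly with $N$. Taking $\Lambda=0$, it applies to $v$.

\begin{lemma}\label{lem:ode}
Equation \eqref{eq:ode} has a solution. Every solution $w$ is non-increasing, tends to $0$, and satisfies $w\geq v$ and $|w'|\leq Cw/\ell(w)$. Moreover:
\begin{enumerate}
\item[(a)] for small $\delta$, large $r$ and $|y|\leq\delta\ell(w(r))$, we have $|y|\leq C\delta r$ and $|w(r+y)/w(r)-1|\leq C\delta$;
\item[(b)] for large $r$, $\bF(r)\leq C\Phi(w(r))$;
\item[(c)] for $r\geq0$ and large $x$, $\Phi(w(r+x))\leq\max\big(2\bF(r),\Phi(v(x/C))\big)$.
\end{enumerate}
\end{lemma}

In particular, for large $r$,
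\begin{equation}\label{eq:wH}
cH(r)\leq\Phi(w(r))\leq2H(r/C).
\end{equation}

\subsection{The barriers}

Fix $b>0$ with $b\neq1$, and let $f(x)=b^{-2}w(bx)$ for $x\geq0$. Given $\delta>0$ and a large $x$, write
\[ s=f(x),\qquad L=\delta\ell(s),\qquad \rho=\begin{cases}\sqrt b\,x&\text{if }b<1,\\ b(x-L)&\text{if }b>1,\end{cases} \]
and
\[ Q(x)=\E\Big[1-\ind{\Lambda\leq\rho}\prod_{i:\,|X_i|\leq L}\big(1-f(x-X_i)\big)\Big]. \]
By \eqref{eq:feller} and \eqref{eq:ell}, for fixed $\delta$ and as $x\to\infty$,
\begin{equation}\label{eq:big}
M(\{|y|>L\})=o(\phi(s)),\qquad\int_{|y|>L}|y|\dd M(y)=o\big(\phi(s)\ell(s)\big).
\end{equation}

\begin{proposition}\label{prop:barrier}
Let $\Lambda\geq0$ be any finite random variable defined jointly with $\chi$. If $\delta$ is small enough, then for all large $x$,
\[ Q(x)\leq s-\tfrac{1-b}2\Phi(s)\quad\text{if }b<1,\qquad\qquad Q(x)\geq s+\tfrac{b-1}2\Phi(s)\quad\text{if }b>1. \]
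Under \eqref{L}, the first inequality also holds when $f$ is defined with $v$ in place of $w$.
\end{proposition}

\begin{proof}
Constants may depend on $b$ but not on $\delta$. By Lemma \ref{lem:ode} and \eqref{eq:ell}, we have $L\leq C\delta x$, $|f'(x)|\leq Cs/\ell(s)$, and $f(x-y)=s(1+O(\delta))$ for $|y|\leq L$. The same lemma gives $\bF(\rho)\leq\bF(b(x-L))\leq C\Phi(s)$.

Let $a_i=f(x-X_i)$ if $|X_i|\leq L$, and $a_i=s$ otherwise. Then $a_i=s(1+O(\delta))$, so we may assume $a_i\in[s/2,2s]$. Let $\Pi=\prod_{i\leq N}(1-a_i)$. Inserting the factors with $|X_i|>L$ changes $Q(x)$ by at most $sM(\{|y|>L\})=o(\Phi(s))$. Therefore
\begin{equation}\label{eq:three}
Q(x)=\E\Big[\sum a_i\Big]-\E\Big[\Pi-1+\sum a_i\Big]+\E\big[\Pi\,\ind{\Lambda>\rho}\big]+o(\Phi(s)).
\end{equation}

\emph{The second term.} On $[0,2s]^N$, the partial derivatives of $\Pi-1+\sum a_i$ lie between $0$ and $1-(1-2s)^{N-1}$. Replacing every $a_i$ by $s$ thus changes the expectation by at most $C\delta s\Phi'(2s)$. By \eqref{eq:Phi}, the expectation is $(1+O(\delta))\Phi(s)$.

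\emph{The third term.} We have $|\Pi-(1-s)^N|\leq C\delta sN(1-s/2)^{N-1}\leq C\delta$. Since $\bF(\rho)\leq C\Phi(s)$, this term is $G(\rho,s)+O(\delta)\Phi(s)$.

\emph{The first term.} By Taylor's formula it equals
\[ s-f'(x)\int_{|y|\leq L}y\dd M(y)+\int_{|y|\leq L}y^2\int_0^1(1-\tau)f''(x-\tau y)\dd\tau\dd M(y). \]
The middle term is $o(\Phi(s))$, by centering and \eqref{eq:big}. For $|x'-x|\leq L$, put $t=w(bx')=b^2s(1+O(\delta))$. Then
\[ f''(x')=\frac{2}{\eta(t)^2}\big(\Phi(t)-G(bx',t)\big). \]
Uniformly in $x'$, we have $\eta(t)^2\sim V(L)$ and $\Phi(t)+G(bx',t)\leq C\Phi(s)$. So the double integral is $\Delta+o(\Phi(s))$, where $\Delta$ is an average of $\Phi(t)-G(bx',t)$ over $|x'-x|\leq L$.

Altogether,
\[ Q(x)=s+\Delta-\Phi(s)+G(\rho,s)+\big(O(\delta)+o(1)\big)\Phi(s). \]
Let $\delta$ be small. If $b<1$, then $t\leq bs$ and $bx'\leq\rho$, so $\Delta\leq b\Phi(s)-G(\rho,s)$. If $b>1$, then $t\geq bs$ and $bx'\geq\rho$, so $\Delta\geq b\Phi(s)-G(\rho,s)$. Both inequalities follow.

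With $v$ in place of $w$ and $b<1$, the term $G(bx',t)$ is absent, so $\Delta\leq b\Phi(s)$. Condition \eqref{L} gives $G(\rho,s)\leq\bF(\sqrt b\,x)=o(\Phi(s))$, and the computation is otherwise unchanged.
\end{proof}

\subsection{The lower bound}

Let $\Lambda_i^*$ be the largest decoration in the subtree of the $i$-th child of the ancestor, measured from that child. For use in Section \ref{sec:counter}, define
\[ \Lambda'=\max\Big(\Lambda,\ \max_{i\leq N}\min(4X_i,\,X_i+\Lambda^*_i)\Big)\leq\Lambda^*. \]

\begin{proposition}\label{prop:lower}
We have $w\preceq u$. Moreover, for every $b>1$ and all large $r$,
\begin{equation}\label{eq:jump}
\P(\Lambda'>br)\leq C\Phi(u(r)).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda^\sharp$ be either $\Lambda$ or $\Lambda'$. Define $w$, $f$ and $Q$ from $\Lambda^\sharp$, with $b>1$. Take $\delta$ small enough that Proposition \ref{prop:barrier} applies and that $\rho\geq x\geq4L$ for large $x$. Let $r_0$ be large, and suppose that
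\[ m:=\sup_{r\geq0}\big(f(r+r_0)-u(r)\big)>0. \]
Put $\varepsilon=\min\big(\frac m2,\frac{b-1}2\Phi(\frac m2)\big)$. Choose $r\geq0$ such that, with $x=r+r_0$ and $s=f(x)$, we have $u(r)<s-m+\varepsilon$. Then $s>m/2$.

The event $\{\Lambda^\sharp>\rho\}$ implies $\Lambda^*>r$. It depends only on $(\chi,\Lambda)$ and on the subtrees of the children with $X_i>\rho/4\geq L$. By the branching property,
\[ u(r)\geq\E\Big[1-\ind{\Lambda^\sharp\leq\rho}\prod_{i:\,|X_i|\leq L}\big(1-u(r-X_i)\big)\Big]. \]
In this product $u(r-X_i)\geq f(x-X_i)-m$; this is also true if $r-X_i<0$, because $u$ then equals $1$. Since $\E[N]=1$, we get
\[ u(r)\geq Q(x)-m\geq s+\tfrac{b-1}2\Phi(s)-m\geq s-m+\varepsilon, \]
a contradiction. Hence $u(r)\geq b^{-2}w(b(r+r_0))$ for all $r\geq0$. As $b>1$ is arbitrary, $w\preceq u$. For $\Lambda^\sharp=\Lambda'$, combining this with Lemma \ref{lem:ode}(b) gives \eqref{eq:jump}.
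\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Let $z=w$, or assume \eqref{L} and let $z=v$. Then $u\preceq z$ in each of the following cases:
\[ \text{(i) } z\in\DD;\qquad\text{(ii) } u\in\DD;\qquad\text{(iii) } z=v\text{ and \eqref{M} holds.} \]
\end{proposition}

\begin{proof}
Fix $b<1$, let $f(x)=b^{-2}z(bx)$, and take $\delta$ as in Proposition \ref{prop:barrier}. It suffices to find $r_0$ such that $u(r_0+x)\leq f(x)$ for all $x\geq0$. Suppose instead that for every $r_0$
\[ m:=\sup_{x\geq0}\big(u(r_0+x)-f(x)\big)>0. \]
Choose $x$ such that, with $r=r_0+x$ and $s=f(x)$, we have $u(r)>s+m-\Phi(m)/2$. Then $s\leq u(r_0)$. The tree is almost surely finite, so $u(r_0)\to0$, and therefore $x\to\infty$ as $r_0\to\infty$.

If $u_i\leq a_i+a_i'+m$, where all these numbers lie in $[0,1]$, a union bound for $N$ independent trials gives
\[ 1-\prod_{i\leq N}(1-u_i)\leq\Big(1-\prod_{i\leq N}(1-a_i)\Big)+\big(1-(1-m)^N\big)+\sum_{i\leq N}a_i'. \]
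On $\{\Lambda\leq\rho\}$, every $X_i$ is at most $\rho<x$. We may thus take
\[ u_i=u(r-X_i),\qquad a_i=f(x-X_i)\ind{|X_i|\leq L},\qquad a_i'=(u_i-m)^+\ind{|X_i|>L}. \]
Since $\rho\leq r$, equation \eqref{eq:fixed} yields
\[ u(r)\leq Q(x)+m-\Phi(m)+J,\qquad J:=\int_{(-\infty,-L)\cup(L,\rho]}\big(u(r-y)-m\big)^+\dd M(y). \]
By Proposition \ref{prop:barrier} and the choice of $x$, this forces $J\geq\frac{1-b}2\Phi(s)+\frac12\Phi(m)$. We reach a contradiction by showing that $J=o(\Phi(s)+\Phi(m))$ as $r_0\to\infty$.

The integrand of $J$ is at most $f(x-y)$. This is at most $s$ for $y<0$, so by \eqref{eq:big} the negative half-line contributes $o(\Phi(s))$. It remains to treat $y\in(L,\rho]$.

\emph{Case (i).} The integrand is at most $f((1-\sqrt b)x)\leq Cs$, and \eqref{eq:big} concludes.

\emph{Case (ii).} The integrand is at most $u((1-\sqrt b)r)\leq Cu(r)\leq C(s+m)$. We conclude by \eqref{eq:big} and the inequality $m\phi(s)\leq\Phi(s)+\Phi(m)$.

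\emph{Case (iii).} Let $\omega=h(bx)/x$. For $y\in[L,\rho]$, put $p=\sqrt b\,y$, so that $p\leq bx$. The concavity of $h$ gives
\[ f(x-y)\leq se^{\omega y},\qquad h(p)\geq b^{-1/2}\omega y,\qquad h'(p)\leq h(p)/p. \]
Also $\eta(v(p))\leq\eta(b^2s)\leq C\eta(s)$. By \eqref{eq:lambda} and the bound $h^2e^{-h}\leq C\exp(-b^{1/4}h)$,
\[ \Phi(v(p))=\frac{\eta(v(p))^2\,v(p)}{\ell(v(p))^2}\leq C\frac{\eta(s)^2}{L^2}\,h(p)^2e^{-h(p)}\leq C\delta^{-2}\phi(s)\exp\big(-b^{-1/4}\omega y\big). \]
Hence \eqref{M} gives $\bM(y)\leq o(\phi(s))\exp(-b^{-1/4}\omega y)$, uniformly on $[L,\rho]$. Since $b^{-1/4}>1$,
\[ \int_{(L,\rho]}f(x-y)\dd M(y)\leq se^{\omega L}\bM(L)+s\int_L^\rho\omega e^{\omega y}\bM(y)\dd y=o(\Phi(s)). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The lower bound is Proposition \ref{prop:lower}. If $u$ or $w$ belongs to $\DD$, Proposition \ref{prop:upper} gives $u\approx w$, so both do. By \eqref{eq:Phi} and \eqref{eq:wH}, $w\in\DD$ if and only if $H\in\DD$.
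\end{proof}

\section{Regularly varying tails}\label{sec:rv}

\subsection{Proof of Theorem \ref{th:rv}}

Let $\theta=2/(\alpha-1)$. By \eqref{eq:ell}, $\ell$ is regularly varying at $0$ with index $-1/\theta$. Then \eqref{eq:lambda} gives $\lambda^2\sim4/((\alpha+1)\ell^2)$, and Karamata's theorem gives $v^{-1}(s)=\int_s^1\frac{\dd t}{t\lambda(t)}\sim\theta/\lambda(s)$. So $v$ is regularly varying with index $-\theta$, and
\begin{equation}\label{eq:vrv}
\phi(v(r))\sim\frac{\theta(\theta+1)\,\eta(v(r))^2}{2r^2}.
\end{equation}

\paragraph{The root $q$.}
Let $P(r,s)=\phi(s)-G(r,s)/s$. It is non-decreasing in $r$, and continuous and strictly increasing in $s$. We have $P(r,v(r))\leq\phi(v(r))$, and $P(r,s)\to\phi(s)>0$ as $r\to\infty$ for fixed $s$. So the root $q(r)$ of $P(r,s)=\phi(v(r))$ exists and is unique for large $r$. It is non-increasing, tends to $0$, and satisfies $q\geq v$. As $G(r,s)/s$ is non-increasing in $s$,
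\begin{equation}\label{eq:stab}
\frac{P(r,s)-\phi(v(r))}{\phi(s)-\phi(q(r))}\geq1\qquad\text{for }s\neq q(r).
\end{equation}
We claim that $\Phi(q)\asymp H$. The lower bound follows from $q\geq v$, from $\Phi(q)\geq G(r,q)$ and from \eqref{eq:G}. For the upper bound, if $q\leq2v$ then $\Phi(q)\leq4\Phi(v)$. If $q>2v$, then $\phi(v)\leq(1-c)\phi(q)$ because $\alpha>1$, so $c\Phi(q)\leq G(r,q)\leq\bF$.

\paragraph{Reduction to the differential equation.}
Suppose that $u$ or $q$ is regularly varying. Then $H\in\DD$, so $u\approx w$ by Theorem \ref{th:main}, and $w\asymp q$ by \eqref{eq:wH}. Thus one of $w$ and $q$ is regularly varying. Call it $g$, and let $-\gamma$ be its index. It suffices to prove that $w\sim q$.

Since $g\geq v$, we have $\gamma\leq\theta$. We first check that
\begin{equation}\label{eq:key}
\frac{\eta(w(r))^2}{r^2}\leq C\phi(w(r)),\qquad\frac{\gamma(\gamma+1)\,\eta(w(r))^2}{2r^2}=\phi(v(r))+o\big(\phi(w(r))\big).
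\end{equation}
The first bound is $\ell(w(r))\leq Cr$. For the second, we argue along subsequences. If $w/v\to\infty$, then $\ell(w)=o(r)$ and $\phi(v)=o(\phi(w))$, so both sides are $o(\phi(w))$. If $w/v$ stays bounded, then necessarily $\gamma=\theta$, and \eqref{eq:vrv} applies.

\paragraph{A maximum principle at infinity.}
Fix $\varepsilon\in(0,1)$ and let
\[ Y(\tau)=\ln\big(w(re^\tau)e^{\gamma\tau}/g(r)\big). \]
Since $w\asymp g$, there is a constant $C_0$ such that, on any fixed compact interval, $|Y|\leq C_0$ for large $r$. On the interval $|\tau|\leq\sqrt{3C_0/\varepsilon}$, the function $Y(\tau)-\varepsilon\tau^2$ therefore attains its maximum at an interior point $\tau_*$. There, $|Y'|\leq C\sqrt\varepsilon$ and $Y''\leq2\varepsilon$. Second derivatives are taken from the right; in this sense \eqref{eq:ode} holds everywhere, as $G$ is right-continuous in $r$. At $\xi=re^{\tau_*}$ we get
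\[ \frac{\xi^2w''(\xi)}{w(\xi)}=Y''+(Y'-\gamma)^2-(Y'-\gamma)\leq\gamma(\gamma+1)+C\sqrt\varepsilon. \]
By \eqref{eq:ode} and \eqref{eq:key},
\[ P(\xi,w(\xi))\leq\phi(v(\xi))+\big(C\sqrt\varepsilon+o(1)\big)\phi(w(\xi)). \]
As $\phi$ is regularly varying with positive index, \eqref{eq:stab} yields $w(\xi)\leq(1+\varepsilon')q(\xi)$ for large $r$, where $\varepsilon'\to0$ as $\varepsilon\to0$.

If $g=q$, then $Y(0)\leq Y(\tau_*)$ gives $w(r)\leq w(\xi)e^{\gamma\tau_*}\leq(1+\varepsilon'+o(1))q(r)$. If $g=w$, then $Y\to0$ locally uniformly, so $\tau_*\to0$. In that case $w(r)\leq(1+\varepsilon'+o(1))q(r/b)$ for every $b>1$. Either way, $w\preceq q$. Minimizing $Y(\tau)+\varepsilon\tau^2$ reverses all these inequalities and gives $q\preceq w$. Hence $w\sim q$. \qed

\subsection{Proof of Corollary \ref{cor:var}}

Here $\Phi(s)\sim\sigma^2s^2/2$, $\phi(v(r))\sim3\eta^2/r^2$ and $\bF\leq Cq^2$. By the Cauchy--Schwarz inequality,
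\[ 0\leq\bF(r)-G(r,q)\leq q\,\E\big[N\ind{\Lambda>r}\big]\leq q\sqrt{\E[N^2\ind{\Lambda>r}]\,\bF(r)}=o(q^2). \]
So $(\sigma^2/2+o(1))q^2-3\eta^2r^{-2}q=\bF(r)$, and $q$ is equivalent to the right-hand side of \eqref{eq:formula}. For a function $k\geq0$, whether $a+k$ is regularly varying does not depend on the constant $a>0$. Using this twice, $q$ is regularly varying if and only if $1+r^4\bF(r)$ is. Theorem \ref{th:rv} now gives \eqref{eq:formula}. The last assertions follow, since a limit of $r^2u(r)$ is necessarily positive by $v\preceq u$. \qed

\section{The diffusive regime}\label{sec:diff}

We prove Theorem \ref{th:diff}. Recall that $v\leq w\preceq u$.

\paragraph{Point 1.}
Assume that $u\approx v$, so that $w\preceq v$. Suppose that \eqref{L} fails. Then there are $b>1$, $c_0>0$ and a sequence $r\to\infty$ along which $\bF(br)\geq c_0\Phi(s)$, where $s=v(r)$. We work along this sequence.

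Lemma \ref{lem:ode}(b) gives $w(br)\geq cs$, and hence $v(\sqrt b\,r)\geq cs$. Thus $v\asymp s$ and $h'\asymp1/\ell(s)$ on $[r,\sqrt b\,r]$, while $h$ increases by a bounded amount on this interval. With \eqref{eq:ellr}, this shows that $\ell(s)\asymp r$. So $h'\leq C/r$ on $[r,\infty)$, and $v\leq w\preceq v$ implies that
\[ w-v=o(s)\quad\text{uniformly on }I=[b^{1/4}r,\,b^{1/2}r]. \]
On the other hand, \eqref{eq:G} with $t$ large gives $G(x,w(x))\geq G(br,2s)\geq c\Phi(s)$ for $x\in I$. Therefore, on $I$,
\[ \tfrac12(w-v)''=\psi(w)-\psi(v)-\frac{G(x,w)}{\eta(w)^2}\leq-\big(c-o(1)\big)\psi(s)\leq-c's/r^2. \]
The second difference of $w-v$ at the endpoints and the midpoint of $I$ is then at most $-cs$. This contradicts $w-v=o(s)$.

\paragraph{Point 2.}
This is case (iii) of Proposition \ref{prop:upper}. For a classical scheme, \eqref{L} and \eqref{M} are equivalent.

\paragraph{Point 3.}
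If $v\in\DD$, then $rh'(r)\leq2(h(r)-h(r/2))$ is bounded, so $v((1+o(1))r)\sim v(r)$. Thus $u\approx v$ is equivalent to $u\sim v$. Also, \eqref{L} is equivalent to $\bF=o(\Phi(v))$. We conclude by point 1 and case (i) of Proposition \ref{prop:upper}. \qed

\section{Counterexamples}\label{sec:counter}

We prove Proposition \ref{prop:counter}. Both parts rely on \eqref{eq:jump}.

\subsection{Two large jumps}

Let $N$ be uniform on $\{0,2\}$, so that $\Phi(s)=s^2/2$. Let $y_k=2^{2^k}$ and $p_k=y_k^{-5/2}$ for $k\geq1$. Take i.i.d.\ steps that equal each of $y_k$ and $-y_k$ with probability $p_k$, and $0$ otherwise. Then $\eta<\infty$.

Since $\P(\Lambda'>0.95y_k)\geq p_k/2$, inequality \eqref{eq:jump} gives $u(0.9y_k)\geq cp_k^{1/2}$. Hence
\[ \P(\Lambda'>1.9y_k)\geq\tfrac12p_k\,u(0.9y_k)\geq cp_k^{3/2}. \]
A second use of \eqref{eq:jump} gives $u(1.8y_k)\geq cp_k^{3/4}=cy_k^{-15/8}$. On the other hand, $\bF(y_k)\leq Cp_{k+1}=Cy_k^{-5}$, so Lemma \ref{lem:ode}(c) gives $w(1.5y_k)\leq Cy_k^{-2}$. Thus $u\preceq w$ fails.

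\subsection{Large families that jump together}

Fix an offspring distribution with $v\notin\DD$. By scaling we may take $\eta=1$. The function $\kappa(r):=r\sqrt{\phi(v(r))}\asymp rh'(r)$ is continuous, and it is unbounded because $v\notin\DD$.

\paragraph{Choice of scales.}
Let $K$ have law $\P(K=k)=\P(N>k)$ for $k\geq0$. By \eqref{eq:phi}, $\phi(s)\asymp\E[\min(1,Ks)]$. Split this expectation, for $s=v(r)$, according to whether $K>1/v(r/2)$. Since $v(r)/v(r/2)\leq e^{-c\kappa(r)}$, we obtain
\[ \kappa(r)^2\leq r^2\,\P\big(K>1/v(r/2)\big)+Ce^{-c\kappa(r)}\kappa(r/2)^2. \]
Letting $r\to\infty$ along records of $\kappa$ shows that $r^2\P(K>1/v(r))$ is unbounded. By dyadic summation, there is a sequence $r_j\to\infty$ with
\[ r_j^2\,\P\big(1/v(r_j)<K\leq1/v(2r_j)\big)\to\infty. \]
Let $n_j$ be an integer median of $K$ conditionally on this event. Define $y_j\in(r_j,2r_j]$ by $v(y_j)=1/n_j$, and set
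\[ I_j=\{k:\ 1/v(y_j/2)<k\leq n_j\},\qquad\mu_j=\P(K\in I_j). \]
Then $y_j^2\mu_j\to\infty$ and $\kappa(y_j)^2\geq cy_j^2\P(K\geq n_j)\to\infty$.

It follows that $d_j:=h(1.2y_j)-h(y_j)\to\infty$. Indeed, along a subsequence where $d_j$ is bounded, \eqref{eq:ell} and \eqref{eq:lambda} would give $d_j\geq c\kappa(y_j)$. Put $\varepsilon_j=d_je^{-d_j/2}$, which tends to $0$. By concavity $h'(1.2y_j)\leq5d_j/y_j$, so
\begin{equation}\label{eq:vsmall}
\Phi(v(1.2y_j))\leq Cv(1.2y_j)\,h'(1.2y_j)^2\leq\frac{C\varepsilon_j^2}{n_jy_j^2}.
\end{equation}
Passing to a subsequence, we assume that $\sum_j\varepsilon_j\leq1/2$ and $y_j^2\mu_j\geq1$.

\paragraph{The scheme.}
Let $\pi_j=\varepsilon_j/(y_j^2\mu_j)$ for $j\geq1$. Let $N$, a fair sign $\zeta$ and an index $Z$ be independent, with $\P(Z=j)=\pi_j$ and $Z=0$ otherwise. On $\{Z=j\}$ with $j\geq1$, the child number $k+1$ is \emph{special} if $k\in I_j$, and it is displaced by $\zeta y_j/2$. All other children are displaced by $\zeta a$, for a constant $a$.

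The mean number of special children with index $j$ is $\pi_j\mu_j=\varepsilon_j/y_j^2$. Special children thus contribute $\sum_j\varepsilon_j/4<1$ to the variance, and we can choose $a>0$ so that $\eta=1$. The scheme is centered by symmetry. For large $r$, by \eqref{eq:G},
\[ \bF(r)\leq\P\big(N>1/v(r)\big)\sum_{j:\,y_j>2r}\pi_j=o\big(\Phi(v(r))\big), \]
so \eqref{L} holds.

For large $j$, we have $u(0.9y_j)\geq1/(2n_j)$ because $v\preceq u$. Given $n\leq n_j$ special children, one of them therefore satisfies $\Lambda_i^*>0.9y_j$ with probability at least $n/(4n_j)$. Hence
\[ \P(\Lambda'>1.4y_j)\geq\frac{\varepsilon_j}{8n_jy_j^2}. \]
By \eqref{eq:jump} and \eqref{eq:vsmall}, $\Phi(u(1.3y_j))/\Phi(v(1.2y_j))\geq c/\varepsilon_j\to\infty$. Thus $u\preceq v$ fails. \qed

\section{Appendix: the differential equation}

We prove Lemma \ref{lem:ode}.

\paragraph{Existence.}
Let $\Gamma(r,s)=2(\Phi(s)-G(r,s))/\eta(s)^2$. Extend it by continuity to $s=0$, and by constants for $s\notin[0,1]$. It is bounded and continuous in $s$, and $\Gamma(r,0)\leq0\leq\Gamma(r,1)$. By Schauder's theorem, the equation $w''=\Gamma(r,w)$ has a solution on $[0,n]$ with $w(0)=1$ and $w(n)=0$. This solution is concave where it is negative and convex where it exceeds $1$, so it takes values in $[0,1]$. The Arzelà--Ascoli theorem, as $n\to\infty$, gives a solution on $[0,\infty)$.

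If $\eta$ is constant, then $\Gamma$ is increasing in $s$. For two solutions, $(w_1-w_2)^+$ is then convex, bounded and zero at $0$, so it vanishes. This proves uniqueness.

\paragraph{Monotonicity.}
The function $\Phi(s)-G(r,s)$ is non-decreasing in both variables. Suppose that $w'(r_1)>0$. If $\Phi-G\geq0$ at $(r_1,w(r_1))$, then $w$ stays convex and increasing after $r_1$, so it is unbounded. Otherwise $w$ is concave and increasing on $[0,r_1]$, so $w(r_1)>1$. Both are impossible, and $w$ is non-increasing. A limit $s>0$ would force $w''\to2\psi(s)>0$, so $w\to0$. As $w''$ is bounded, $w'\to0$ as well.

\paragraph{The gradient bound and (a).}
Multiply $w''\leq2\psi(w)$ by $w'\leq0$ and integrate over $[r,\infty)$. This gives $w'^2\leq4\int_0^w\psi$, that is,
\[ |w'|\leq\lambda(w)\,w\leq Cw/\ell(w). \]
Since $v'=-\lambda(v)v$, we deduce that $w\geq v$. By \eqref{eq:ellr}, $\ell(w(r))\leq Cr$ for large $r$. With $s=w(r)$, we have $|w'|\leq Cs/\ell(s)$ wherever $w\leq2s$. This proves (a).

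\paragraph{Proof of (b).}
Let $s=w(r)$ and $B=\bF(r)/\Phi(s)$. By (a), for a fixed small $\delta$, we have $s\leq w\leq2s$ on $I=[r-\delta\ell(s),r]$. For $x\in I$, \eqref{eq:G} with $t=2$ gives
\[ G(x,w(x))\geq G(r,2s)\geq\tfrac1{16}(B-4)\Phi(s). \]
If $B$ exceeds a suitable absolute constant, then $w''\leq-cBs/\ell(s)^2$ on $I$. Since $|w'|\leq Cs/\ell(s)$ on $I$, the ratio $B$ is bounded.

\paragraph{Proof of (c).}
Let $s=w(r+x)$, which is small for large $x$, and suppose that $\Phi(s)\geq2\bF(r)$. On $[r,r+x]$ we then have $G\leq\Phi(w)/2$, so $w''\geq\psi(w)$. Multiplying by $w'$ and integrating up to $r+x$ gives $w'^2\geq2\int_s^w\psi$ on this interval. As $\psi$ is increasing, $2\int_s^t\psi\geq\int_0^t\psi$ for $t\geq2s$. Therefore, by \eqref{eq:v} and \eqref{eq:ellr},
\[ x\leq\int_s^{2s}\frac{\dd t}{\sqrt{2(t-s)\psi(s)}}+\int_{2s}^1\Big(\int_0^t\psi\Big)^{-1/2}\dd t\leq\sqrt2\,\ell(s)+2v^{-1}(s)\leq Cv^{-1}(s). \]
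Hence $s\leq v(x/C)$. \qed

\end{document}
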